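\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\def\p{\partial}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\cH{\mathcal H}
\def\X{\mathcal X}
\def\V{\mathcal V}
\def\cL{\mathcal L}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\Pb{\bar P}
\def\sha{\sharp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pulsating shocks in periodic media]{Existence and stability of pulsating viscous shocks for the compressible Navier--Stokes system in space-periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shock waves of the one-dimensional barotropic Navier--Stokes equations when the pressure law and the viscosity are periodic in the mass coordinate. The far fields are then periodic states which never decay, and traveling waves have to be replaced by pulsating ones. It is proved that: (1) in every smooth periodic medium, two equilibria are connected by a pulsating viscous shock if and only if they satisfy the averaged Rankine--Hugoniot and entropy conditions, with no restriction on the shock strength, the period or the contrast of the medium; (2) weak shocks in any medium are unique up to a translation; (3) these weak shocks, as well as shocks of any strength in weakly heterogeneous media, are asymptotically stable under small asymptotically periodic perturbations satisfying a zero-mass type condition.

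The proof glues the two periodic far fields by a moving weight, which turns the existence problem into a Fredholm equation for a localized remainder. This equation is solved by a continuation argument. The necessary large-data bounds come from an exact nonlocal form of the Rayleigh line, which replaces the maximum principle used for scalar equations.
\end{abstract}

\section{Introduction}
In Lagrangian mass coordinates, a viscous barotropic gas whose material properties vary from particle to particle is governed by
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v,x)_x=\Big(\mu(x)\dfrac{u_x}{v}\Big)_x,
\end{cases}\qquad x\in\R,
\end{equation}
where $v>0$ is the specific volume and $u$ is the velocity. The pair $(p,\mu)$ is called the \emph{medium}. Both functions are smooth, positive and $1$-periodic in $x$, and we assume that
\begin{gather}
p_v<0<p_{vv},\qquad \lim_{v\to\infty}\,\sup_x p(v,x)=0,\label{H1}\\
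c\le v\,p(v,x)\le C\Big(1+\int_v^1p(s,x)\,ds\Big)\quad\text{for }0<v\le1,\label{H2}
\end{gather}
with some $c,C>0$. The main example is $p=K(x)v^{-\gamma(x)}$ with $K>0$ and $\gamma\ge1$. It describes a stratified mixture of gases, or a gas carrying a frozen periodic entropy. A different period, or a periodic reference density, can be removed by a change of the variable $x$.

Denote the total stress by
\[
P:=p(v,x)-\mu(x)u_x/v .
\]
For $\Pb>0$, let $V(\Pb,x)$ be the solution of $p(V,x)=\Pb$, and set $\V(\Pb):=\int_0^1V(\Pb,x)\,dx$. By \eqref{H1}, $\V'<0<\V''$. The \emph{equilibria} of \eqref{NS} are the states with constant $u$, constant $P=\Pb$, and $v=V(\Pb,x)$. Given two different equilibria $(V_\pm(x),u_\pm,P_\pm)$, a \emph{pulsating shock} with speed $\sigma>0$ is a classical solution on $\R^2$ (that is, $v,v_t,u_x,u_t,P,P_x$ are continuous) such that
\begin{equation}\label{puls}
\begin{gathered}
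{}[v,u](x+1,t+1/\sigma)=[v,u](x,t),\\
[v,u,P]-[V_\pm,u_\pm,P_\pm]\to0\quad\text{uniformly as }x-\sigma t\to\pm\infty .
\end{gathered}
\end{equation}
Negative speeds are obtained by reflection. The averaged entropy and Rankine--Hugoniot conditions read
\begin{equation}\label{RH}
P_->P_+,\qquad \sigma^2=\frac{P_--P_+}{\V(P_+)-\V(P_-)},\qquad u_--u_+=\frac{P_--P_+}{\sigma}.
\end{equation}
The problem considered here is whether \eqref{RH} is sufficient for a pulsating shock to exist.

In a homogeneous medium the viscous shock solves a scalar ordinary differential equation, and the literature is concerned with its stability. We mention Matsumura and Nishihara \cite{MN}, Mascia and Zumbrun \cite{MZ}, Vasseur and Yao \cite{VY}, He and Huang \cite{HH}, and Kang, Vasseur and Wang \cite{KVW}. Periodic oscillations at infinity were introduced into this theory by Xin, Yuan and Yuan \cite{XYY} for scalar laws. They were treated by Huang and Yuan \cite{HY} for the isentropic Navier--Stokes equations, and by Li, Mei and Yuan \cite{LMY} for the Navier--Stokes--Poisson system. These works glue two periodic solutions to the background wave by weight functions, so that the errors are products of oscillating and localized factors. In all of them the oscillations die out exponentially in time, and the limit is a translate of the known profile.

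When the periodicity belongs to the medium, the oscillations persist and even the existence of a shock is in question. For scalar viscous conservation laws with periodic flux, existence and stability were proved by Dalibard \cite{Da} and by Dalibard and Kang \cite{DK}. For pulsating fronts of reaction--diffusion equations we refer to Xin \cite{Xin} and to Berestycki and Hamel \cite{BH}. These results rely on comparison principles, which \eqref{NS} does not have. For systems of the type \eqref{NS}, the available theory concerns the Cauchy problem and homogenization (see \cite{Zl} and its references), and what is known about shocks comes from asymptotics and computation. LeVeque and Yong \cite{LY} showed that reflections in a periodic elastic medium produce an effective dispersion, strong enough to support solitary waves. Ketcheson and LeVeque \cite{KL} proposed the speed in \eqref{RH} for inviscid shocks in such media and tested it numerically; see also Ketcheson and Quezada de Luna \cite{KQ}. To our knowledge, no pulsating shock of \eqref{NS} had been constructed in a heterogeneous medium, even for small strength or small contrast.

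In this paper we solve the existence problem for all media satisfying \eqref{H1}--\eqref{H2}. It is proved that: (1) a pulsating shock exists if and only if \eqref{RH} holds, and it approaches its far fields exponentially fast; (2) in any medium, weak shocks are unique up to a time translation and are compressive, i.e. $u_x\le0$; (3) all compressive shocks, and a branch of shocks of any given strength in weakly heterogeneous media, are asymptotically stable under small asymptotically periodic perturbations with a zero-mass type condition. The precise statements are Theorems \ref{thm-ex}, \ref{thm-weak} and \ref{thm-st}. We do not claim uniqueness or stability when both the shock and the heterogeneity are strong, and we do not treat the inviscid limit.

We now describe the difficulties and the ideas of the proof. The first difficulty is that the unknown does not converge to constants at infinity, and that the equilibria form a continuum. Following \cite{LMY,XYY,HY}, we subtract an ansatz which carries the oscillation of one far field on each side and has a localized error. Here the ansatz is used to construct the wave itself. We write the equations for $v$ and the stress $P$, which solves a parabolic equation (compare \cite{CDNP}), and we add a term which penalizes the distance to the averaged Rayleigh line. This removes the continuum of equilibria and gives a Fredholm problem.

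The second difficulty is the lack of a small parameter. Continuation methods for fronts \cite{VVV} need a priori bounds, and the only quantity known in advance is the entropy dissipated in one period. We show that every pulsating shock satisfies, at every point, an exact identity between a time average of $P$ and a space average of $v$; see \eqref{tent}. Together with the dissipation, it bounds the volume of each cell. An energy estimate localized in the Eulerian variable then makes the argument of Kazhikhov and Shelukhin \cite{KS} applicable, and gives pointwise bounds for $v$.

Finally, an abstract lemma shows that bounded solutions of the linearized problem near a sonic equilibrium cannot change sign. It yields the uniqueness needed to start the continuation, and also the compressivity of weak shocks. For stability we use the effective velocity and the weighted energy of \cite{MN,VY,HH}, which keep their structure in a heterogeneous medium.

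The rest of the paper is organized as follows. Section 2 contains the notations and the preliminary lemmas. The ansatzes and the main theorems are presented in Section 3. Existence is proved in Section 4 and stability in Section 5. The proofs of Lemmas \ref{lem-lin} and \ref{lem-per} are given in the appendix.

\section{Preliminaries}
Throughout, $c$ and $C$ are generic positive constants, $f\lesssim g$ means $f\le Cg$, and $\norm{\cdot}$ is the $L^2$ norm in $x$. Parabolic Schauder estimates are used as in \cite{Kr}.

\subsection{Normalization and function spaces}
Replacing $(t,u,p,P,\mu)$ by $(\sigma t,(u-u_+)/\sigma,p/\sigma^2,P/\sigma^2,\mu/\sigma)$ preserves \eqref{NS}--\eqref{H2}. We therefore work with $\sigma=1$ and $u_+=0$. The equalities in \eqref{RH} become
\begin{equation}\label{RH1}
P_++\V(P_+)=P_-+\V(P_-)=:C_*,\qquad u_-=P_--P_+ .
\end{equation}
By strict convexity, $\V'(P_+)<-1<\V'(P_-)$ when $P_+<P_-$.

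Pulsating solutions are functions on the cylinder $\C:=\R^2/\mathbb Z(1,1)$. Set $\tau:=t-x$, so that the state with index $\pm$ is reached as $\tau\to\mp\infty$, and put
\[
\av f(\tau):=\int_0^1f(x,x+\tau)\,dx,\qquad\text{so that}\quad \av{f_t}=-\av{f_x}=\av f' .
\]
Let $[f]_{\tau_0}$ be the parabolic H\"older norm $C^{1/4,1/8}_{x,t}$ of $f$ on the strip $|\tau-\tau_0|\le1$. For $z=(\varphi,q)$, let $[z]_{\tau_0}$ be the sum of these norms of the six functions
\begin{equation}\label{six}
\varphi,\quad\varphi_t,\quad q,\quad q_x,\quad q_{xx},\quad q_t .
\end{equation}
For $\varepsilon\ge0$, the spaces $\cH_\varepsilon$ and $\X_\varepsilon$ are defined by the norms $\sup_\tau e^{-\varepsilon|\tau|}[f]_\tau$ and $\sup_\tau e^{-\varepsilon|\tau|}[z]_\tau$. Let $\cH$ be the closure of $C_c^\infty(\C)$ in $\cH_0$, and let $\X\subset\X_0$ consist of those $z$ for which the functions \eqref{six} belong to $\cH$. The spaces $\cH$ and $\X$ are separable, and their elements vanish at $\tau=\pm\infty$. Bounded sequences in $\X_\varepsilon$ have subsequences for which the functions \eqref{six} converge locally uniformly.

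\subsection{Bounded solutions on the cylinder}
Consider the system
\begin{equation}\label{sys}
b\,v_t=p(v,x)-P,\qquad P_{xx}+v_{tt}=0,\qquad \av{v+P}=C_* \qquad\text{on }\C
\end{equation}
in two cases. In the \emph{gas case}, $b=\mu/v$, $p$ is as above, and $\inf v>0$. In the \emph{linear case}, $b=b(x)>0$ and $p=-c(x)v$ with $c(x)>0$, both coefficients being smooth and periodic. In both cases $V$ and $\V$ are defined as in the introduction, and $Q(v,x)$ is a smooth function, periodic in $x$, with $Q_v=-p$.

\begin{lemma}\label{lem-lim}
Let $(v,P)\in\X_0$ solve \eqref{sys}. Then there is a function $u\in C^1(\C)$ with $u_x=v_t$ and $u_t=-P_x$, and
\begin{equation}\label{ent}
\cL:=\av{\tfrac12u^2+Q-Pu}\quad\text{satisfies}\quad \cL'=-\av{b\,v_t^2}.
\end{equation}
\begin{enumerate}[label=\rm(\roman*)]
\item In the gas case with $P_+<P_-$ and \eqref{RH1}, the solution is either one of the two equilibria $(V_\pm,P_\pm)$ or a pulsating shock. Every pulsating shock satisfies
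\begin{equation}\label{diss}
\int_\R\av{\mu v_t^2/v}\,d\tau=\D:=\int_{P_+}^{P_-}\V'(\Pb)\big(\Pb+\V(\Pb)-C_*\big)\,d\Pb>0 .
\end{equation}
\item If the equation $\Pb+\V(\Pb)=C_*$ has only one root, or if $\V'\equiv-1$, then $(v,P)=(V(\Pb,x),\Pb)$ for a root $\Pb$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $v_t\,dx-P_x\,dt$ is closed. Its period on $\C$ is $\av{v_t-P_x}=\av{v+P}'=0$, so it has a potential $u$ on $\C$. Since $\av{u+v}'=\av{v_t-u_x}=0$, the quantity $A:=\av{u+v}$ is constant and $u$ is bounded. Averaging the identity $(\frac12u^2+Q)_t+(Pu)_x=-bv_t^2$ gives \eqref{ent}. Hence $\cL$ is bounded and monotone, and $\av{bv_t^2}$ is integrable. As $v_t$ is uniformly continuous, $v_t\to0$ when $|\tau|\to\infty$.

A solution with $v_t\equiv0$ has $P=p(v,x)$ independent of $t$, periodic in $x$, and affine in $x$. It is thus an equilibrium with $\Pb+\V(\Pb)=C_*$ and $u=A-\V(\Pb)$. In particular, every limit of translates of $(v,P)$ to $\tau=\pm\infty$ is of this form. For $u=A-\V(\Pb)$, the value $\bar\cL(\Pb)$ of $\cL$ at the equilibrium satisfies
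\[
\bar\cL'(\Pb)=-\big(A-\V(\Pb)\big)\big(1+\V'(\Pb)\big).
\]
In case (ii), $\bar\cL$ takes a single value on the set of roots. Therefore $\cL$ is constant and $v_t\equiv0$.

In case (i), the roots are $P_\pm$, and an integration by parts gives $\bar\cL(P_+)-\bar\cL(P_-)=\D$. Both factors in the integrand of $\D$ are negative. So the solution has a unique limit at each end. If the two limits coincide, then $v_t\equiv0$. Otherwise the monotonicity of $\cL$ places $P_+$ at $\tau=-\infty$, and the choice $A=\V(P_+)$ gives a pulsating shock. Formula \eqref{diss} uses only \eqref{ent} and the limits, so it holds for every pulsating shock.
\end{proof}

\subsection{Properties of the linearized operators}
For a pair $a=(a_1,a_2)$ of functions on $\C$ and $z=(\varphi,q)$, write $a\cdot z=a_1\varphi+a_2q$ and define
\begin{equation}\label{La}
L_az:=\big(\varphi_t-a\cdot z,\ \ q_{xx}+(a\cdot z)_t-\av{\varphi+q}\big).
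\end{equation}
Put $|a|:=\norm{a}_{\cH_0}+\norm{a_t}_{\cH_0}$. We call $a$ \emph{admissible} with constant $M\ge1$ if
\[
|a|\le M,\qquad a_2\le-\frac1M,\qquad \int_s^ta_1(x,r)\,dr\le M-\frac{t-s}{M}\quad\text{for }s<t .
\]
To an equilibrium $V=V(\Pb,x)$ we associate the admissible pair
\[
a^{\Pb}(x):=\big(Vp_v(V,x)/\mu,\ -V/\mu\big).
\]

\begin{lemma}\label{lem-lin}
\begin{enumerate}[label=\rm(\roman*)]
\item If $a$ is admissible, $0\le\varepsilon\le1/(2M)$ and $z\in\X_\varepsilon$, then
\begin{equation}\label{A}
\norm z_{\X_\varepsilon}\le C_M\big(\norm{L_az}_{\cH_\varepsilon}+\sup e^{-\varepsilon|\tau|}|q|\big).
\end{equation}
\item Let $a$ be admissible, let $\V'(P_\pm)\ne-1$, and let $[a-a^{P_\pm}]_\tau+[a_t]_\tau\to0$ as $\tau\to\mp\infty$, where the norms are taken componentwise. Then $L_a:\X\to\cH^2$ has closed range and finite-dimensional kernel.
\item If $\V'(\Pb)\neq-1$, there are $\eta,\varepsilon,C>0$ with the following property. If $z\in\X_0$, $L_az=0$, and $|a-a^{\Pb}|\le\eta$ with the norm restricted to $\{\tau\ge R\}$, then $[z]_\tau\le Ce^{-\varepsilon|\tau-R|}\norm z_{\X_0}$ for $\tau\ge R$. The same holds for $\{\tau\le R\}$.
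\item If $\V'(\Pb)=-1$, there is $\eta>0$ with the following property. If $|a-a^{\Pb}|\le\eta$, $z\in\X_0\setminus\{0\}$ and $L_az=0$, then neither $\varphi$ nor $q$ vanishes at any point.
\end{enumerate}
\end{lemma}

The proof is left to the appendix.

\subsection{Decay of periodic solutions}
\begin{lemma}\label{lem-per}
Let $(V(x),\bar u,\Pb)$ be an equilibrium and $\ell$ a positive integer. Let $[\rho_0,w_0]$ be $\ell$-periodic with zero average. If $\nu:=\norm{[\rho_0,w_0]}_{H^3(0,\ell)}$ is small, then \eqref{NS} has a unique global $\ell$-periodic solution with data $[V+\rho_0,\bar u+w_0]$, and
\[
\norm{[v-V,u-\bar u](t)}_{H^3(0,\ell)}\le C\nu e^{-\beta t},
\]
where $C,\beta>0$ do not depend on $\nu$ and $t$.
\end{lemma}

This lemma is also proved in the appendix.

\section{Ansatzes and main results}
Fix a smooth nondecreasing weight $g=g(\tau)$, with $g=0$ for $\tau\le-1$ and $g=1$ for $\tau\ge1$.

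\subsection{Ansatz and main results for existence}
Assume \eqref{RH1} and $P_+<P_-$. We glue the two periodic far fields by
\begin{equation}\label{ans1}
v^\flat:=(1-g)V_+(x)+gV_-(x),\qquad P^\flat:=(1-g)P_++gP_- .
\end{equation}
By \eqref{RH1}, $\av{v^\flat+P^\flat}=C_*$. Set $N(v,P,x):=v\big(p(v,x)-P\big)/\mu(x)$. For $(v,P)=(v^\flat,P^\flat)+z$ with $z\in\X$ and $\inf v>0$, define
\begin{equation}\label{F}
\F(z):=\Big(v_t-N,\ \ P_{xx}+\p_tN-\av{v+P}+C_*,\ \ \av P(0)-\tfrac12(P_++P_-)\Big),
\end{equation}
where $\p_tN=N_vv_t+N_PP_t$. For $z=0$ the first two components are supported in $|\tau|\le1$. Hence $\F$ is a smooth map from an open subset of $\X$ to $\cH^2\times\R$, and
\[
D\F(z)(\varphi,q)=\big(L_a(\varphi,q),\av q(0)\big),\qquad a=(N_v,N_P)(v,P,x).
\]
This pair $a$ satisfies the assumptions of Lemma \ref{lem-lin}(ii).

If $\F(z)=0$, averaging the second component shows that the bounded function $S:=\av{v+P}-C_*$ solves $S''=S$. So $S=0$ and \eqref{sys} holds. By Lemma \ref{lem-lim}, \emph{every zero of $\F$ is a pulsating shock}. We also note that the difference of two solutions $(v^i,P^i)$, $i=0,1$, of \eqref{sys} lies in the kernel of $L_a$ with
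\begin{equation}\label{sec}
a=\int_0^1(N_v,N_P)\big((1-s)v^0+sv^1,\ (1-s)P^0+sP^1,\ x\big)\,ds .
\end{equation}

The main result is the following.

\begin{theorem}\label{thm-ex}
Assume \eqref{H1} and \eqref{H2}. Two different equilibria are connected by a pulsating shock with speed $\sigma>0$ if and only if \eqref{RH} holds. Every pulsating shock is smooth, and for some $\varepsilon>0$ the difference $[v,u]-[V_\pm,u_\pm]$ and each of its derivatives are $O(e^{-\varepsilon|x-\sigma t|})$ as $x-\sigma t\to\pm\infty$.
\end{theorem}

Given a homogeneous medium $(p_0(v),\mu_0)$ which also satisfies \eqref{H1}--\eqref{H2}, we consider the segment
\begin{equation}\label{seg}
(p_\theta,\mu_\theta):=(1-\theta)(p_0,\mu_0)+\theta(p,\mu),\qquad 0\le\theta\le1 .
\end{equation}
The assumptions hold uniformly on it. Whenever the medium or $P_-$ varies, $\sigma$ and $u_--u_+$ are given by \eqref{RH}, and the normalization of Section 2.1 is made for each value of the parameters.

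\begin{theorem}\label{thm-weak}
\begin{enumerate}[label=\rm(\roman*)]
\item For every medium and every $P_+>0$ there is $\delta_0>0$ such that, if $0<P_--P_+\le\delta_0$, the pulsating shock is unique up to a time translation and satisfies $u_x\le0$.
\item For every $P_->P_+>0$ there is $\theta_0>0$ such that the media \eqref{seg} with $0\le\theta\le\theta_0$ have pulsating shocks $(v^\flat,P^\flat)+z_\theta$, where $z_\theta\in\X$ is continuous in $\theta$ and $\theta=0$ gives the classical viscous profile.
\end{enumerate}
\end{theorem}

\subsection{Ansatz and main result for stability}
Let $[v^s,u^s,P^s]$ be a normalized pulsating shock. Let $[\rho_0^\pm,w_0^\pm]$ have integer periods $\ell_\pm$ and zero average, and let $\nu$ be the sum of their $H^3(0,\ell_\pm)$ norms. For small $\nu$, let $[v^\pm,u^\pm,P^\pm]$ be the solutions of Lemma \ref{lem-per} with data $[V_\pm+\rho_0^\pm,u_\pm+w_0^\pm]$. The functions
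\[
Z^\pm(x,t):=-\int_t^\infty(s-t)\big(P^\pm(x,s)-P_\pm\big)\,ds
\]
satisfy, by \eqref{NS} and the exponential decay,
\begin{equation}\label{Z}
Z^\pm_{xx}=v^\pm-V_\pm,\qquad Z^\pm_{xt}=u^\pm-u_\pm,\qquad Z^\pm_{tt}=-(P^\pm-P_\pm).
\end{equation}
We glue these potentials, rather than the oscillations themselves, in order to keep the error in divergence form:
\begin{equation}\label{ans2}
Z:=(1-g)Z^++gZ^-,\qquad v^\sha:=v^s+Z_{xx},\qquad u^\sha:=u^s+Z_{xt}.
\end{equation}

\begin{theorem}\label{thm-st}
Suppose that $u^s_x\le0$, as in Theorem \ref{thm-weak}{\rm(i)}, or that the shock is given by Theorem \ref{thm-weak}{\rm(ii)} with $\theta$ small enough. Then there is $\varepsilon_0>0$ such that, if the initial data satisfy
\begin{equation}\label{data}
[v_0,u_0]-[v^\sha,u^\sha](\cdot,0)=[\Phi_0',\Xi_0'],\qquad \norm{[\Phi_0,\Xi_0]}_{H^2}+\nu\le\varepsilon_0,
\end{equation}
then \eqref{NS} has a unique global solution with
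\[
[v-v^\sha,u-u^\sha]\in C([0,\infty);H^1),\qquad u-u^\sha\in L^2(0,\infty;H^2).
\]
Moreover,
\[
\norm{[v,u](\cdot,t)-[v^s,u^s](\cdot,t)}_{L^\infty(\R)}\to0\quad\text{as }t\to+\infty .
\]
\end{theorem}

\begin{remark}
For integrable differences, \eqref{data} requires two masses to vanish. Translating the shock by a time $t_0$ changes its two masses by $t_0(u_+-u_-)$ and $t_0(P_--P_+)$. Thus one condition selects the shift, and the other is a zero-mass type condition as in \cite{HY,LMY}. The periodic perturbations enter through $Z^\pm_x(\cdot,0)$ and $Z^\pm_t(\cdot,0)=\int_0^\infty(P^\pm-P_\pm)\,dt$, so their whole history affects the shift.
\end{remark}

\section{Existence of pulsating shocks}

\subsection{A priori estimates}
Let the medium run through the segment \eqref{seg}, let $P_+$ be fixed, and let $P_-$ run through a bounded subset of $(P_+,\infty)$, before normalization. The speed stays in a compact subset of $(0,\infty)$, because $\sigma\to|\V'(P_+)|^{-1/2}$ as $P_-\to P_+$. The constants in this subsection are uniform over this family.

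\begin{proposition}[A priori estimates]\label{prop-ap}
Every normalized pulsating shock is smooth and satisfies
\[
c\le v\le C,\qquad |\p_x^i\p_t^j[v,u,P]|\le C_{ij}\quad\text{for all }i,j\geq0 .
\]
\end{proposition}

The proof consists of the next four lemmas. We use repeatedly that the cell $[n,n+1]$ at time $t$ is a copy of $[0,1]$ at time $t-n$. Set
\[
r:=\sqrt v,\qquad m(t):=\int_0^1v\,dx,\qquad d(x):=\norm{r_t(x,\cdot)}_{L^2(\R)},\qquad D(t):=\norm{r_t(\cdot,t)}_{L^2(\R)} .
\]
Both $[0,1]\times\R$ and $\R\times[0,1]$ are fundamental domains of $\C$. Hence \eqref{diss} gives
\begin{equation}\label{dD}
\int_0^1d^2\,dx=\int_t^{t+1}D^2\,ds\le C,\qquad |r(x,t)-r(x,s)|\le d(x)|t-s|^{1/2}.
\end{equation}

The forms $v\,dx+u\,dt$ and $u\,dx-P\,dt$ are closed on $\C$. Their periods can be computed at $\tau=-\infty$, which gives
\begin{align}
\int_x^{x+1}v(y,t)\,dy+\int_t^{t+1}u(x+1,s)\,ds&=\V(P_+),\label{I1}\\
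\int_x^{x+1}u(y,t)\,dy-\int_{t-1}^tP(x,s)\,ds&=-P_+ .\label{I2}
\end{align}
Let $\Lambda(s):=(1-|s|)_+$. Average \eqref{I1} over $[x-1,x]$, average \eqref{I2} over $[t,t+1]$, and subtract. The terms containing $u$ cancel, and we obtain the nonlocal Rayleigh line
\begin{equation}\label{tent}
\Lambda*_xv+\Lambda*_tP=C_*\qquad\text{at every point }(x,t).
\end{equation}
Since $P=p-\mu(\log v)_t$, this is equivalent to
\begin{equation}\label{tent2}
\mu\,\p_t(\Lambda*_t\log v)=\Lambda*_tp+\Lambda*_xv-C_* .
\end{equation}

\begin{lemma}\label{lem-m}
For all $t$ and every unit square $B\subset\R^2$,
\begin{equation}\label{L1}
c\le m(t)\le C,\qquad \int_0^1|\log v(x,t)|\,dx\le C,\qquad \iint_B(p+|P|)\,dx\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0$, and let $x\in[0,1]$ and $|t-t_0|\le1$. Translations by $(n,n)$ with $|n|\le1$ map $[x-\frac12,x+\frac12]\times\{t\}$ to points $(y,t')$, where $y$ covers $[0,1]$ and $|t'-t_0|\le2$. By \eqref{dD}, $v(y,t_0)\le2v(y,t')+4d(y)^2$. It follows that
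\[
m(t_0)\le4(\Lambda*_xv)(x,t)+C .
\]
If $m(t_0)$ exceeds a suitable constant, \eqref{tent2} therefore shows that, for every $x\in[0,1]$, $\Lambda*_t\log v$ increases by at least $\log4$ between $t_0$ and $t_0+1$. There are then $s_1\in[t_0-1,t_0+1]$ and $s_2\in[t_0,t_0+2]$ with $r(x,s_2)\ge2r(x,s_1)$. By \eqref{dD}, $r(x,s_1)\le\sqrt3\,d(x)$, and so $r(x,t_0)\le3d(x)$. Thus $m(t_0)\le9\int_0^1d^2\,dx$. In either case $m(t_0)\le C$.

Next let $W(t):=\int_0^1\mu\,\Lambda*_t\log v\,dx$. The bound on $m$ gives $W\le C$. By \eqref{H2}, $-\mu\log v\le Cp$. Hence \eqref{tent2} yields
\[
W'\ge\int_0^1\Lambda*_tp\,dx-C_*\ge-cW-C_* .
\]
As $W$ is bounded near $t=-\infty$, we get $W\ge-C$. Integrating the first inequality over a unit time interval now gives $\iint_Bp\le C$. By \eqref{H2} again, $\iint_Bv^{-1}\le C$. Consequently,
\[
\iint_B|(\log v)_t|\le2\Big(\iint_Br_t^2\Big)^{1/2}\Big(\iint_Bv^{-1}\Big)^{1/2}\le C,\qquad \iint_B|\log v|\le\iint_B(v+v^{-1})\le C .
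\]
These two estimates bound $\iint_B|P|$ and $\sup_t\int_0^1|\log v|\,dx$. Jensen's inequality gives $m\ge c$.
\end{proof}

\begin{lemma}\label{lem-u}
For all $t$, $\int_0^1u^2(x,t)\,dx\le C$.
\end{lemma}

\begin{proof}
Averaging \eqref{I2} in $x$ and using \eqref{L1}, we find $|\Lambda*_xu|\le C$. Since $u_x=2rr_t$, the integral of $|u_x|$ over any cell is at most $CD(t)$. Therefore
\begin{equation}\label{uinf}
\norm{u(\cdot,t)}_{L^\infty(\R)}\le C\big(1+D(t)\big).
\end{equation}
Let $\widetilde Q:=\int_v^{V_+(x)}(p(s,x)-P_+)\,ds\ge0$ and $e:=\frac12u^2+\widetilde Q$. Then
\[
e_t+\big((P-P_+)u\big)_x=-\mu v_t^2/v\le0 .
\]
The assumptions \eqref{H1}--\eqref{H2} imply
\begin{equation}\label{Qb}
v|p-P_+|\le C(1+\widetilde Q),\qquad \widetilde Q\le C(v+p).
\end{equation}

Fix $t_0$. Let $Y$ be the Eulerian position, defined by $Y_x=v$, $Y_t=u$ and $Y(0,t_0)=0$, and set $\kappa:=1/\cosh Y$. For $t\in[t_0-1,t_0]$, \eqref{uinf} gives $|Y(0,t)|\le C$. The two-sided bound on $m$ then gives $\kappa\le Ce^{-c|x|}$ on $\R$, and $\kappa\ge c$ on $[0,1]$. Moreover, $|\kappa_t|\le\kappa|u|$ and $|\kappa_x|\le\kappa v$. Using \eqref{uinf} and \eqref{Qb}, we obtain
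\begin{align*}
\frac d{dt}\int_\R\kappa e\,dx&\le\norm u_{L^\infty}\int_\R\kappa\big(e+v|p-P_+|+\mu|u_x|\big)\,dx\\
&\le C(1+D)\int_\R\kappa e\,dx+C(1+D)^2 .
\end{align*}
By \eqref{L1}, \eqref{uinf} and \eqref{Qb}, $\int_{t_0-1}^{t_0}\int_\R\kappa e\,dx\,dt\le C$. So $\int\kappa e\,dx\le C$ at some time in $[t_0-1,t_0]$. Gronwall's inequality and \eqref{dD} propagate this bound to $t_0$.
\end{proof}

\begin{lemma}\label{lem-v}
There holds $c\le v\le C$.
\end{lemma}

\begin{proof}
Define $\Xi$ by $\Xi_x=u$ and $\Xi_t=-P$, and set $w:=\mu\log v$. Then
\begin{equation}\label{wXi}
(w-\Xi)_t=p,\qquad |\Xi(x,t)-\Xi(y,t)|\le C|x-y|^{1/2}\quad\text{for }|x-y|\le1,
\end{equation}
where the inequality follows from Lemma \ref{lem-u}. Let $\bar p(t):=\int_0^1p\,dx$. Subtract from the first identity its mean over $[0,1]$ and use \eqref{L1}. For $x\in[0,1]$ and all $s<t$, we get
\begin{equation}\label{Kaz}
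\Big|w(x,t)-w(x,s)-\int_s^t\big(p(v(x,t'),x)-\bar p(t')\big)\,dt'\Big|\le C .
\end{equation}
Since $m\le C$, the volume $v$ is bounded by a constant on half of the cell, so $\bar p\ge c_1>0$. By \eqref{L1}, $\int_s^t\bar p\,dt'\le C_1(1+t-s)$.

Choose $v^*>\max V_+$ such that $p\le c_1$ for $v\ge v^*$. If $v(x,t)>v^*$, there is a last time $s<t$ with $v(x,s)=v^*$, because $v(x,t')\to V_+(x)$ as $t'\to-\infty$. Then \eqref{Kaz} gives $w(x,t)\le w(x,s)+C\le C$. The lower bound follows in the same way, from a level $v_*<\min V_+$ below which $p\ge C_1$.
\end{proof}

\begin{lemma}\label{lem-reg}
The shock is smooth, and all derivatives of $v,u,P$ are uniformly bounded.
\end{lemma}

\begin{proof}
Now $P$ is bounded in $L^2(B)$ for every unit square $B$. For $|t-s|\le1$, compare $\Xi$ with its mean over an interval of length $h=|t-s|^{1/2}$. This gives
\[
|\Xi(x,t)-\Xi(x,s)|\le Ch^{1/2}+Ch^{-1}(h|t-s|)^{1/2}\le C|t-s|^{1/4}.
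\]
By \eqref{wXi}, $w$ satisfies the same estimate in time.

Write $p=f(w,x)$. On the range of $w$ we have $f_w\le-c$. For $|x-y|\le1$, the bounded function $G(t):=(w-\Xi)(x,t)-(w-\Xi)(y,t)$ satisfies
\[
G'+k(t)G=O(|x-y|^{1/2}),\qquad k(t)\ge c .
\]
Hence $|G|\le C|x-y|^{1/2}$, and $v$ is bounded in $C^{1/2,1/4}$.

The potential $\Xi$ solves the uniformly parabolic equation
\[
\Xi_t-(\mu/v)\Xi_{xx}=-p(v,x),
\]
and its oscillation on unit squares is bounded. Interior Schauder estimates bound $u$, $u_x$ and $P$ in $C^{1/2,1/4}$. The argument can be repeated. The $x$-derivatives of $w-\Xi$, first taken as difference quotients, solve linear equations in $t$ with the damping $f_w\le-c$. The $t$-derivatives are read from \eqref{wXi}. So $w$ is as regular as $\Xi$, and $\Xi$ gains two more derivatives from the parabolic equation. This proves the lemma and Proposition \ref{prop-ap}.
\end{proof}

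We record two consequences. First, by interpolation, uniform convergence of such solutions implies convergence of all their derivatives. Second, apply Lemma \ref{lem-lin}(iii) to the difference between a shock and either of its end states, with $a$ as in \eqref{sec}. Together with $u_x=v_t$, $u_t=-P_x$ and interpolation, this gives the exponential decay stated in Theorem \ref{thm-ex}. In particular, every pulsating shock is a zero of $\F$ after a time translation.

\subsection{Homogeneous media and weak shocks}
In a homogeneous medium, the classical profile is the solution $v=v(\tau)$, $P=C_*-v$ of
\[
\mu v'/v=p(v)+v-C_* .
\]
The right-hand side is strictly convex and vanishes at $V_\pm$. Thus $v'<0$, and exactly one translate of the profile is a zero of $\F$.

\begin{lemma}\label{lem-inv}
In a homogeneous medium, for any $P_->P_+$, the derivative $D\F$ at the classical profile is an isomorphism.
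\end{lemma}

\begin{proof}
The pair $a$ depends only on $\tau$. On functions $e^{ikx}(\varphi,q)(\tau)$ with $k\in2\pi\mathbb Z$, the operator $L_a$ is a first order system for $(\varphi,q,q')$, with coefficients which converge at $\pm\infty$. We use the following result of Palmer \cite{Pa}. If the limiting matrices of such a system are hyperbolic, it defines a Fredholm operator on bounded functions. The index is the unstable dimension at $-\infty$ minus that at $+\infty$, and bounded solutions with compactly supported forcing decay exponentially.

For $k=0$, the limiting characteristic polynomials are $(\lambda^2-1)(\lambda-a_1+a_2)$. Here $a_1-a_2=v(p_v+1)/\mu$ is positive at $-\infty$ and negative at $+\infty$, so the index is $1$. An element of the kernel has $\varphi+q=0$ and $\varphi'=(a_1-a_2)\varphi$, hence it is a multiple of $(v',P')$. The operator is therefore onto. Since $P'(0)\ne0$, it becomes bijective when the condition on $q(0)$ is added.

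For $k\ne0$, the polynomials are $(ik-\lambda)^2(\lambda-a_1)+a_2\lambda^2$. If $\lambda=i\xi$ is a root, the imaginary part gives $\xi=0$ or $\xi=k$, and both are impossible when $a_1,a_2<0$. Deforming $(a_1,a_2)$ within this quadrant shows that the index is $0$.

Let $(\varphi,q)$ be in the kernel, now including the factor $e^{ikx}$. With $b=\mu/v$, it satisfies $(b\varphi)_t=p_v\varphi-q$ and $q_{xx}+\varphi_{tt}=0$. Define
\[
\psi:=\frac{\varphi_t-q_x}{ik},\qquad \Phi:=\frac{\varphi+\psi}{ik},\qquad \Psi:=\frac{\psi-q}{ik}-b\varphi .
\]
Since $\p_x+\p_t$ acts as multiplication by $ik$, one finds successively $\psi_x=\varphi_t$, $\psi_t=-q_x$, and
\[
\Phi_x=\varphi,\qquad \Phi_t=\Psi_x+(b\varphi)_x,\qquad \Psi_t=-p_v\varphi .
\]
Integrating $\p_t\big(|\Phi|^2+|\Psi|^2/|p_v|\big)$ over $\C$ gives
\[
\iint_\C\Big(2b|\varphi|^2-\frac{p_{vv}v_t}{p_v^2}|\Psi|^2\Big)=0 .
\]
As $v_t<0$, we get $\varphi=0$ and then $q=0$. So each mode $k\neq0$ is bijective.

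Taking Fourier coefficients, we see that $D\F$ is injective. Its range contains all data with finitely many modes and coefficients in $C_c^\infty(\R)$, and these are dense in $\cH^2\times\R$. The range is closed by Lemma \ref{lem-lin}(ii).
\end{proof}

\begin{lemma}\label{lem-wk}
For every medium and every $P_+$, if $\delta:=P_--P_+>0$ is small enough, there is at most one pulsating shock up to a time translation, and it satisfies $v_t\le0$.
\end{lemma}

\begin{proof}
In the limit $\delta=0$ the normalized medium has $\V'(P_+)=-1$, and $P_+$ is the only root of $\Pb+\V(\Pb)=C_*$. By Proposition \ref{prop-ap}, any sequence of time translates of shocks with $\delta\to0$ has a subsequence converging locally to a solution of \eqref{sys} in $\X_0$. By Lemma \ref{lem-lim}(ii), the limit is the equilibrium $P=P_+$. Hence all shocks converge to this equilibrium uniformly as $\delta\to0$, together with their derivatives. For small $\delta$, Lemma \ref{lem-lin}(iv) therefore applies to the difference of any two shocks, with $a$ given by \eqref{sec}.

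Translate two shocks so that they have the same value of $\av P(0)$. The difference of their stresses then vanishes at some point, so the shocks coincide. Next compare a shock with its own translate by $h>0$. The two are different, so $v(x,t+h)-v(x,t)$ has a constant strict sign on $\C$. This sign is negative because $V_-<V_+$. Letting $h\to0$ gives $v_t\le0$.
\end{proof}

\subsection{Continuation}
Fix a medium $(p,\mu)$ and $P_->P_+$. In \eqref{seg} take $p_0=p(\cdot,0)$ and $\mu_0=\mu(0)$. Let $\delta$ be small enough for Lemma \ref{lem-wk} in the medium $(p_0,\mu_0)$, and let the downstream pressure, before normalization, be $(1-\theta)(P_++\delta)+\theta P_-$. We obtain a smooth family $\F(\theta,z)$, $\theta\in[0,1]$. Denote its zero set by $K\subset[0,1]\times\X$.

\begin{lemma}\label{lem-K}
The set $K$ is compact.
\end{lemma}

\begin{proof}
Let $(\theta_n,z_n)\in K$. By Proposition \ref{prop-ap}, we may assume that $\theta_n\to\theta$ and that the shocks converge locally, with all derivatives, to a solution of \eqref{sys}. The limit has $\av P(0)=\frac12(P_++P_-)$. By Lemma \ref{lem-lim}(i), it is a pulsating shock with dissipation $\D_\theta$. Since $\D_{\theta_n}\to\D_\theta$, no dissipation is lost:
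\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|\tau|\ge R}\av{\mu_{\theta_n}(\p_tv_n)^2/v_n}\,d\tau=0 .
\end{equation}

We claim that the end states are approached uniformly in $n$. Measure the distance to an end state by the supremum of $|v_n-V_\pm|+|P_n-P_\pm|$ on a circle $\{\tau=\text{const}\}$. If the claim fails, then by continuity in $\tau$ there are, along a subsequence, $|\tau_n|\to\infty$ at which this distance equals a fixed small number $\eta>0$. By \eqref{tight}, the translates by $\tau_n$ converge along a further subsequence to a solution of \eqref{sys} without dissipation. This is one of the two equilibria. For small $\eta$, neither is at distance $\eta$ from the given end state, a contradiction.

Thus $z_n$ converges uniformly on $\C$, and in $\X$ by interpolation.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-ex} and \ref{thm-weak}]
For a normalized pulsating shock, $\av{u+v}$ and $\av{u-P}$ are constant, which gives \eqref{RH1}. In particular $P_-\neq P_+$, as the end states differ. If $P_-<P_+$, the computation in Lemma \ref{lem-lim} gives $\cL(-\infty)<\cL(+\infty)$, contrary to \eqref{ent}. So \eqref{RH} is necessary. Smoothness and decay were proved in Section 4.1.

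For sufficiency we use the argument behind Smale's mod $2$ degree \cite{Sm}. By Lemmas \ref{lem-inv} and \ref{lem-wk}, $K$ has exactly one point with $\theta=0$, and $D_z\F$ is invertible there. By Lemma \ref{lem-lin}(ii), $D_z\F$ is semi-Fredholm at all points of $K$. Such operators form an open set on which the index is locally constant \cite[Chapter IV, \S5]{Ka}. Hence the part $K_0\subset K$ where the index is $0$ is compact and open in $K$.

Suppose that $K_0$ does not meet $\{\theta=1\}$. Fredholm maps are locally proper \cite{Sm}. So $K_0$ has an open neighborhood $\mathcal N$ in $[0,1)\times\X$ such that, on $\overline{\mathcal N}$, the map $\F$ is proper, $D_z\F$ has index $0$, $\theta<1$, and the only zeros are those in $K_0$. For small $y$, the set $\F^{-1}(y)\cap\overline{\mathcal N}$ is compact and contained in $\mathcal N$. By the inverse function theorem and properness, it meets $\{\theta=0\}$ in exactly one point, where $D_z\F$ is invertible. By the Sard--Smale theorem \cite{Sm}, the regular values of a smooth Fredholm map between separable Banach spaces are dense. For a small regular value $y$, the set above is a compact one-dimensional manifold with exactly one boundary point. This is impossible. Therefore $\F(1,\cdot)$ has a zero, and Theorem \ref{thm-ex} is proved.

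Theorem \ref{thm-weak}(i) follows from Theorem \ref{thm-ex} and Lemma \ref{lem-wk}. Part (ii) follows from Lemma \ref{lem-inv} and the implicit function theorem.
\end{proof}

\section{Stability of pulsating shocks}
Local existence for $H^1$ perturbations of the ansatz follows from the usual iteration, so Theorem \ref{thm-st} reduces to a priori estimates.

\subsection{Equations}
Write $\mathsf P[v,u_x]:=p(v,x)-\mu u_x/v$ and $P^\sha:=\mathsf P[v^\sha,u^\sha_x]$. By \eqref{ans2},
\[
v^\sha_t=u^\sha_x,\qquad u^\sha_t+P^\sha_x=R_x,\qquad R:=Z_{tt}+P^\sha-P^s .
\]
By \eqref{Z} and Lemma \ref{lem-per}, the functions $v^\sha-v^s$ and $u^\sha_x-u^s_x$ are $O(\nu e^{-\beta t})$ in $W^{1,\infty}$, and $u^\sha-u^s$ is $O(\nu e^{-\beta t})$ in $L^\infty$. Likewise $R$ and $R_x$ are $O(\nu e^{-\beta t})$ for $|\tau|\le1$. For $\mp\tau\ge1$, \eqref{Z} gives
\[
R=\mathsf P[v^s+v^\pm-V_\pm,\ u^s_x+u^\pm_x]-\mathsf P[v^s,u_x^s]-\mathsf P[v^\pm,u^\pm_x]+\mathsf P[V_\pm,0].
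\]
This is a mixed second difference. As in \cite{LMY}, it is a sum of products of a periodic oscillation and a tail of the shock. Hence $|R|+|R_x|\lesssim\nu e^{-\beta t}e^{-\varepsilon|\tau|}$, and
\begin{equation}\label{R}
\norm{R(t)}_{H^1}\lesssim\nu e^{-\beta t}.
\end{equation}

Set $\phi:=v-v^\sha$, $\psi:=u-u^\sha$, $\omega:=\mu\log(v/v^\sha)$ and $\zeta:=\psi-\omega_x$. With $p^\sha:=p(v^\sha,x)$, define
\[
\Phi:=\Phi_0+\int_0^t\psi\,ds,\qquad \Psi:=\Xi_0-\omega(\cdot,0)-\int_0^t(p-p^\sha+R)\,ds .
\]
Since $P-P^\sha=p-p^\sha-\omega_t$, we have $\Phi_x=\phi$, $\Psi_x=\zeta$, and
\begin{equation}\label{pert}
\begin{cases}
\Phi_t=\Psi_x+\omega_x,\qquad \Psi_t=-(p-p^\sha)-R,\\
\phi_t=\psi_x,\qquad \psi_t+(P-P^\sha)_x=-R_x .
\end{cases}
\end{equation}
For small $\phi$, $P-P^\sha=-\mu\psi_x/v+O(|\phi|)$. Writing $p=f(\mu\log v,x)$ as before and $k:=-f_w\ge c$, we also have $(p-p^\sha)_x=-k\omega_x+O(|\phi|)$. Therefore
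\begin{equation}\label{zeta}
\zeta_t+k\zeta=k\psi+O(|\phi|)-R_x .
\end{equation}

Let $\Gamma:=\p_t\big(1/|p_v(v^s,x)|\big)=p_{vv}u^s_x/p_v^2$, and let $\Gamma^\pm\ge0$ be its positive and negative parts.

\begin{lemma}\label{lem-Gam}
For any $\eta>0$, the shocks in Theorem \ref{thm-st} satisfy
\begin{equation}\label{Gam}
\int_\R\Gamma^+\Psi^2\,dx\le\eta\Big(\int_\R\Gamma^-\Psi^2\,dx+\norm{\Psi_x}^2\Big)\quad\text{for all }t\text{ and all }\Psi\in H^1,
\end{equation}
provided, in the second case, that $\theta$ is small enough.
\end{lemma}

\begin{proof}
If $u^s_x\le0$, then $\Gamma^+=0$. In the second case, $\Gamma$ converges uniformly as $\theta\to0$ to the corresponding function for the classical profile, which is strictly negative. By Lemma \ref{lem-lin}(iii), applied around the two end states with $\theta=0$, we have $|\Gamma|\le Ce^{-\varepsilon|\tau|}$ uniformly for small $\theta$. Hence $\Gamma^+\le o(1)e^{-\varepsilon|\tau|/2}$ on $\C$, and $\Gamma^-\ge c$ for $|\tau|\le1$. It remains to integrate the inequality $\Psi(x)^2\le2\Psi(y)^2+2|x-y|\norm{\Psi_x}^2$ over $|y-t|\le1$, and then in $x$ against $e^{-\varepsilon|t-x|/2}$.
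\end{proof}

\subsection{A priori estimates}
Define
\[
\mathcal M(t)^2:=\norm{[\Phi,\Psi]}^2+\norm{[\phi,\psi]}_{H^1}^2 .
\]

\begin{proposition}[A priori estimates]\label{prop-st}
There is $\eta>0$, depending only on the medium and the bounds in Proposition \ref{prop-ap}, uniformly on \eqref{seg}, with the following property. If \eqref{Gam} holds, there is $\varepsilon_1>0$ independent of $T$ such that $\sup_{[0,T]}\mathcal M+\nu\le\varepsilon_1$ implies
\begin{equation}\label{apst}
\sup_{[0,T]}\mathcal M^2+\int_0^T\big(\norm\phi_{H^1}^2+\norm\psi_{H^2}^2\big)\,dt\lesssim\mathcal M(0)^2+\nu^2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\norm\zeta\lesssim\norm\psi+\norm\phi_{H^1}$ and $\norm{\phi_x}\lesssim\norm{[\zeta,\psi,\phi]}$. In particular, $\norm{[\Psi,\phi]}_{L^\infty}\lesssim\mathcal M$.

Let $c^\sha:=-p_v(v^\sha,x)$. Then $p-p^\sha=-c^\sha\phi+O(\phi^2)$, $\phi\omega\ge c\phi^2$, and $\p_t(1/c^\sha)=\Gamma+O(\nu e^{-\beta t})$. Multiply the first two equations of \eqref{pert} by $\Phi$ and $\Psi/c^\sha$. The terms $\int\phi\Psi$ cancel, and $\norm\Psi_{L^\infty}\norm\phi^2$ is absorbed for small $\varepsilon_1$. By \eqref{R},
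\begin{equation}\label{e1}
\frac d{dt}\int\Big(\Phi^2+\frac{\Psi^2}{c^\sha}\Big)+c\norm\phi^2+\int\Gamma^-\Psi^2\le\int\Gamma^+\Psi^2+C\nu e^{-\beta t}\mathcal M .
\end{equation}
Next multiply the equation of $\psi$ by $\psi$, that of $\phi$ by $\phi$, that of $\psi$ by $-\Phi$, and \eqref{zeta} by $\zeta$. Using $\Phi_t=\psi$, we obtain
\begin{align}
\frac d{dt}\norm\psi^2+c\norm{\psi_x}^2&\lesssim\norm{[\phi,R]}^2,\label{e2}\\
\frac d{dt}\norm\phi^2&\le\norm{[\phi,\psi_x]}^2,\label{e3}\\
-\frac d{dt}\int\Phi\psi+\norm\psi^2&\lesssim\norm{[\phi,\psi_x,R]}^2,\label{e4}\\
\frac d{dt}\norm\zeta^2+c\norm\zeta^2&\lesssim\norm{[\phi,\psi,R_x]}^2 .\label{e5}
\end{align}
Finally,
\[
(P-P^\sha)_x=-\mu\psi_{xx}/v+O\big(|\phi|+|\phi_x|+|\psi_x|+|\phi_x\psi_x|\big),
\]
and $\norm{\phi_x\psi_x}^2\lesssim\varepsilon_1^2\norm{\psi_x}\norm{\psi_{xx}}$. Multiplying the equation of $\psi$ by $-\psi_{xx}$ therefore gives
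\begin{equation}\label{e6}
\frac d{dt}\norm{\psi_x}^2+c\norm{\psi_{xx}}^2\lesssim\norm{[\phi,\psi,\zeta,\psi_x,R_x]}^2 .
\end{equation}

Apart from $R$, each quantity on the right of \eqref{e2}--\eqref{e6} is dissipated by an earlier inequality. Add \eqref{e1}--\eqref{e6} with the weights $1,\kappa,\dots,\kappa^5$, where $\kappa>0$ is small. This gives a functional $\mathcal E$, comparable to $\mathcal M^2$, such that
\[
\mathcal E'+c\big(\norm\phi_{H^1}^2+\norm\psi_{H^2}^2+\norm\zeta^2\big)+\int\Gamma^-\Psi^2\le\int\Gamma^+\Psi^2+C\nu e^{-\beta t}(\mathcal M+\nu).
\]
The constant $c$ depends only on the medium and the bounds of the shock. Since $\Psi_x=\zeta$, the term with $\Gamma^+$ is absorbed by \eqref{Gam} with $\eta=\min\{1,c\}$. Integration in time gives \eqref{apst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-st}]
By \eqref{data}, $\mathcal M(0)\lesssim\varepsilon_0$. Lemma \ref{lem-Gam}, Proposition \ref{prop-st} and a continuity argument give the global solution, and \eqref{apst} holds with $T=\infty$. The nonnegative function $\norm\phi^2+\norm{\psi_x}^2$ is integrable in time. By \eqref{e3} and \eqref{e6}, its derivative is bounded from above. Hence it tends to zero, and
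\[
\norm{[\phi,\psi]}_{L^\infty}^2\lesssim\norm\phi\norm{\phi_x}+\norm\psi\norm{\psi_x}\to0 .
\]
Since $[v^\sha,u^\sha]-[v^s,u^s]=O(\nu e^{-\beta t})$, the proof is complete.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma \ref{lem-lin}}
(i) Let $L_az=(f_1,f_2)$. Admissibility and $\varepsilon\le1/(2M)$ give
\begin{equation}\label{Duh}
\varphi(x,t)=\int_{-\infty}^t\exp\Big(\int_s^ta_1(x,r)\,dr\Big)(a_2q+f_1)(x,s)\,ds .
\end{equation}
The kernel and its H\"older quotients in $x$ are bounded by $C(1+t-s)e^{-(t-s)/M}$. Hence $\norm{[\varphi,\varphi_t]}_{\cH_\varepsilon}\lesssim\norm{[q,f_1]}_{\cH_\varepsilon}$. The second equation reads
\[
|a_2|q_t-q_{xx}=(a_1\varphi)_t+(\p_ta_2)q-\av{\varphi+q}-f_2 .
\]
Interior Schauder estimates yield
\[
\norm z_{\X_\varepsilon}\lesssim\norm{[f_1,f_2,q]}_{\cH_\varepsilon}+\norm{\av{\varphi+q}}_{\cH_\varepsilon}.
\]
Since $\av{\varphi+q}'=\av{\varphi_t+q_t}$, interpolation bounds the last term by the $\cH_\varepsilon$ norms of $\varphi,\varphi_t,q$ plus an arbitrarily small multiple of $\norm z_{\X_\varepsilon}$. Likewise, $\norm q_{\cH_\varepsilon}$ is bounded by a small multiple of $\norm z_{\X_\varepsilon}$ plus $C\sup e^{-\varepsilon|\tau|}|q|$. This proves \eqref{A}.

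For the remaining parts we need the kernel of $L_{a^{\Pb}}$. If $z\in\X_\varepsilon$ with $\varepsilon<1$ belongs to it, then $S=\av{\varphi+q}$ solves $S''=S$, so $S=0$. Thus $z$ solves the linear case of \eqref{sys} with $b=\mu/V$, $c=-p_v(V,x)$ and $C_*=0$. Let $V_P:=1/p_v(V,x)$ and $z_*:=(V_P,1)$. By Lemma \ref{lem-lim}(ii),
\begin{equation}\label{ker}
\ker L_{a^{\Pb}}\cap\X_0=\{0\}\ \text{ if }\V'(\Pb)\ne-1,\qquad \ker L_{a^{\Pb}}\cap\X_0=\R z_*\ \text{ if }\V'(\Pb)=-1 .
\end{equation}

(ii) We claim that, for some $R$,
\[
\norm z_{\X_0}\le C\Big(\norm{L_az}_{\cH_0}+\sup_{|\tau|\le R}|q|\Big)\quad\text{for all }z\in\X_0 .
\]
Otherwise there are $z_n$ of norm one with $L_az_n\to0$ and $\sup_{|\tau|\le n}|q_n|\to0$. By \eqref{A}, $|q_n|\ge c$ at some points with $|\tau_n|\to\infty$. A subsequence of the translates by $\tau_n$ converges to a nonzero bounded element of the kernel of $L_{a^{P_+}}$ or $L_{a^{P_-}}$, contrary to \eqref{ker}. The restriction of $q$ to $\{|\tau|\le R\}$ is a compact map from $\X$ to the continuous functions. Hence the claim implies (ii).

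(iii) The argument in (ii) shows that $\norm z_{\X_0}\le C\norm{L_{a^{\Pb}}z}_{\cH_0}$ for $z\in\X_0$. Let $\chi(\tau)$ be a smooth cutoff which is $0$ for $\tau\le R+1$ and $1$ for $\tau\ge R+2$. Put
\[
z_n:=\chi\exp\Big(\varepsilon n\tanh\frac{\tau-R}{n}\Big)z\in\X_0 .
\]
Functions of $\tau$ commute with $\av\cdot$, and the derivatives of the exponent are $O(\varepsilon)$ uniformly in $n\geq1$. Therefore $L_az=0$ implies
\[
\norm{L_{a^{\Pb}}z_n}_{\cH_0}\le C(\eta+\varepsilon)\norm{z_n}_{\X_0}+C\norm z_{\X_0}.
\]
For small $\eta$ and $\varepsilon$ we get $\norm{z_n}_{\X_0}\le C\norm z_{\X_0}$, and we let $n\to\infty$. The other end is treated in the same way.

(iv) \textbf{Step 1.} We show that $\ker L_{a^{\Pb}}\cap\X_\varepsilon=\R z_*$ for some $\varepsilon>0$. Since $1+V_P$ has zero mean, there is a periodic function $U(x)$ with $U''=1+V_P$. For $z$ in the kernel, define
\[
J(z):=\av{bV_P\varphi}+\av{U(2q_x+q_t-\varphi_t)} .
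\]
We have $bV_P\varphi_t=\varphi-V_Pq$ and $\varphi_{tt}=-q_{xx}$. Hence, in the sense of distributions,
\[
\frac{dJ}{d\tau}=\av{\varphi-V_Pq}+\av{U(\p_x+\p_t)^2q}=\av{\varphi-V_Pq+U''q}=\av{\varphi+q}=0 .
\]
So $J(z)$ is a number, and $J(z_*)=\int_0^1bV_P^2\,dx>0$. It suffices to prove that, for small $\varepsilon$, an element of the kernel in $\X_\varepsilon$ with $J=0$ vanishes.

Suppose instead that $z_n\in\X_{\varepsilon_n}$ are nonzero elements of the kernel with $J(z_n)=0$ and $\varepsilon_n\downarrow0$. Let $m_n(\tau)$ be the maximum of $|q_n|$ on the circle with coordinate $\tau$. By \eqref{A}, $m_n\not\equiv0$. Translate a maximum point of $e^{-2\varepsilon_n|\tau|}m_n(\tau)$ to the origin, and normalize so that
\[
m_n(0)=1,\qquad m_n(\tau)\le e^{2\varepsilon_n|\tau|}.
\]
By \eqref{A}, a subsequence converges locally to a nonzero element of the kernel in $\X_0$ with $J=0$. This contradicts \eqref{ker}.

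\textbf{Step 2.} Fix this $\varepsilon$, small enough for \eqref{A}. Suppose that $|a_n-a^{\Pb}|\to0$, $L_{a_n}z_n=0$ and $z_n\in\X_0\setminus\{0\}$, and that $q_n$ has a zero. After a translation, the zero lies on $\{\tau=0\}$. Let $\tau_n$ maximize $e^{-\varepsilon|\tau|}m_n(\tau)$, and normalize by $m_n(\tau_n)=1$. Then $m_n(\tau_n+s)\le e^{\varepsilon|s|}$. By \eqref{A} and Step 1, a subsequence of the translates by $\tau_n$ converges locally to $\pm z_*$. Hence
\[
|q_n|\to1\quad\text{uniformly on }|\tau-\tau_n|\le1 .
\]
Because of the zero, $|\tau_n|>1$ for large $n$. But then the maximality of $\tau_n$ gives $m_n(\tau_n-\operatorname{sgn}\tau_n)\le e^{-\varepsilon}<1$, a contradiction.

Thus $q$ has a strict sign when $\eta$ is small. By \eqref{Duh} with $f_1=0$, $\varphi$ has the opposite strict sign. \qed

\subsection{Proof of Lemma \ref{lem-per}}
In this subsection all norms are taken over one period $(0,\ell)$. Local existence is standard, so we may assume that $[\phi,\psi]:=[v-V,u-\bar u]$ is small in $H^3$ and derive the decay. Both components keep zero average, and the Poincar\'e inequality applies to them. We use the notation of Section 5 with $[v^\sha,u^\sha]=[V,\bar u]$ and $R=0$, and take for $\Phi$ the primitive of $\phi$ with zero average. Then $\Phi_t=\psi$.

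The function $\widetilde Q:=\int_v^V(p(s,x)-\Pb)\,ds$ is comparable to $\phi^2$, and
\[
\frac d{dt}\int\big(\tfrac12\psi^2+\widetilde Q\big)+\int\frac\mu v\psi_x^2=0 .
\]
Moreover,
\[
\frac d{dt}\int\Phi\psi=\norm\psi^2+\int\phi\,(P-\Pb)\le-c\norm\phi^2+C\norm{\psi_x}^2 .
\]
The inequalities \eqref{e5} and \eqref{e6} hold without change. For $j=1,2$, apply $\p_x^j$ to \eqref{zeta} and $\p_x^{j+1}$ to the equation of $\psi$. The remainder in \eqref{zeta} is now a smooth function of $(\phi,x)$ vanishing at $\phi=0$, and the coefficients $k$ and $\mu/v$ are bounded in $H^3$. We obtain
\begin{align*}
\frac d{dt}\norm{\p_x^j\zeta}^2+c\norm{\p_x^j\zeta}^2&\lesssim\norm{[\phi,\psi]}_{H^j}^2,\\
\frac d{dt}\norm{\p_x^{j+1}\psi}^2+c\norm{\p_x^{j+2}\psi}^2&\lesssim\norm{[\phi,\psi]}_{H^{j+1}}^2 .
\end{align*}
In addition, $\norm\phi_{H^{j+1}}\lesssim\norm{[\zeta,\psi]}_{H^j}+\norm\phi$ for $j=0,1,2$. Add these inequalities in the order written, first for $j=1$ and then for $j=2$, with rapidly decreasing weights. This gives a functional $\mathcal E$, comparable to $\norm{[\phi,\psi]}_{H^3}^2$, with $\mathcal E'+2\beta\mathcal E\le0$ for some $\beta>0$. A continuity argument completes the proof. \qed

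\begin{thebibliography}{99}
\bibitem{BH} H. Berestycki and F. Hamel, Front propagation in periodic excitable media, \emph{Comm. Pure Appl. Math.} 55 (2002).
\bibitem{CDNP} P. Constantin, T. D. Drivas, H. Q. Nguyen and F. Pasqualotto, Compressible fluids and active potentials, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020).
\bibitem{Da} A.-L. Dalibard, Long time behavior of parabolic scalar conservation laws with space periodic flux, \emph{Indiana Univ. Math. J.} 59 (2010).
\bibitem{DK} A.-L. Dalibard and M.-J. Kang, Existence and stability of planar shocks of viscous scalar conservation laws with space-periodic flux, \emph{J. Math. Pures Appl.} 107 (2017).
\bibitem{HH} L. He and F. Huang, Nonlinear stability of large amplitude viscous shock wave for general viscous gas, \emph{J. Differential Equations} 269 (2020).
\bibitem{HY} F. Huang and Q. Yuan, Stability of large-amplitude viscous shock under periodic perturbation for 1-d isentropic Navier--Stokes equations, \emph{Comm. Math. Phys.} 387 (2021).
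\bibitem{KVW} M.-J. Kang, A. F. Vasseur and Y. Wang, Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier--Stokes equations, \emph{Adv. Math.} 419 (2023).
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977).
\bibitem{KL} D. I. Ketcheson and R. J. LeVeque, Shock dynamics in layered periodic media, \emph{Commun. Math. Sci.} 10 (2012).
\bibitem{KQ} D. I. Ketcheson and M. Quezada de Luna, Effective Rankine--Hugoniot conditions for shock waves in periodic media, arXiv:1909.04937.
\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}, Amer. Math. Soc., 1996.
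\bibitem{LY} R. J. LeVeque and D. H. Yong, Solitary waves in layered nonlinear media, \emph{SIAM J. Appl. Math.} 63 (2003).
\bibitem{LMY} Y. Li, Y. Mei and Y. Yuan, Asymptotic stability of shock profiles and rarefaction waves to the Navier--Stokes--Poisson system under space-periodic perturbations, arXiv:2308.15750.
\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems, \emph{Arch. Ration. Mech. Anal.} 172 (2004).
\bibitem{MN} A. Matsumura and K. Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, \emph{Japan J. Appl. Math.} 2 (1985).
\bibitem{Pa} K. J. Palmer, Exponential dichotomies and transversal homoclinic points, \emph{J. Differential Equations} 55 (1984).
\bibitem{Sm} S. Smale, An infinite dimensional version of Sard's theorem, \emph{Amer. J. Math.} 87 (1965).
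\bibitem{VY} A. F. Vasseur and L. Yao, Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient, \emph{Commun. Math. Sci.} 14 (2016).
\bibitem{VVV} A. I. Volpert, V. A. Volpert and V. A. Volpert, \emph{Traveling Wave Solutions of Parabolic Systems}, Amer. Math. Soc., 1994.
\bibitem{Xin} J. Xin, Front propagation in heterogeneous media, \emph{SIAM Rev.} 42 (2000).
\bibitem{XYY} Z. Xin, Q. Yuan and Y. Yuan, Asymptotic stability of shock profiles and rarefaction waves under periodic perturbations for 1-d convex scalar viscous conservation laws, \emph{Indiana Univ. Math. J.} 70 (2021).
\bibitem{Zl} A. Zlotnik, On weak solutions to the 1d compressible Navier--Stokes equations: a Lipschitz continuous dependence on data in weaker norms and an error of their homogenization, arXiv:2602.03481.
\end{thebibliography}

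\end{document}
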